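\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Lq}{\Lambda_{\mathbf q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The Parker--Snashall algebras]{A short computation of the Hochschild cohomology ring of the Parker--Snashall algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parker and Snashall determined the Hochschild cohomology ring of a family of Koszul self-injective algebras, and found that it has dimension $m+4$, where $m$ is the number of simple modules. This paper gives a short self-contained proof of their theorem, ring structure included, by one argument for all $m\geq 1$ and all characteristics. The cochain complex is a direct sum of complexes with at most three terms, and all but two of these are exact because the eigenvalues of a cyclic permutation are roots of unity.
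\end{abstract}

\maketitle

\section*{Introduction}

Fix a field $K$ and an integer $m\geq 1$. The quiver $\mathcal Q$ has vertex set $\Z/m$, with arrows $a_i\colon i\to i+1$ and $\bar a_i\colon i+1\to i$ for each $i$:
$$
\xymatrix{
\cdots\ar@/^/[r] & i-1\ar@/^/[r]^-{a_{i-1}}\ar@/^/[l] & i\ar@/^/[r]^-{a_i}\ar@/^/[l]^-{\bar a_{i-1}} & i+1\ar@/^/[r]\ar@/^/[l]^-{\bar a_i} & \cdots\ar@/^/[l]
}
$$
The index $i$ always runs over $\Z/m$, the trivial paths are the $e_i$, and we compose paths from left to right. Given $\mathbf q=(q_0,\ldots,q_{m-1})\in(K^*)^m$, put $\zeta=q_0q_1\cdots q_{m-1}$ and
$$
\Lq=K\mathcal Q/(a_ia_{i+1},\ \bar a_i\bar a_{i-1},\ q_ia_i\bar a_i-\bar a_{i-1}a_{i-1}\mid i\in\Z/m).
$$
The relations kill all paths of length three, and $\Lq$ has a basis consisting of the $4m$ elements
$$
e_i,\qquad a_i,\qquad \bar a_i,\qquad x_i=q_ia_i\bar a_i=\bar a_{i-1}a_{i-1}.
$$

Happel asked in \cite{H} whether a finite-dimensional algebra whose Hochschild cohomology vanishes in high degrees must have finite global dimension. Buchweitz, Green, Madsen and Solberg \cite{BGMS} showed that $\Lq$ is a counterexample when $m=1$ and $\zeta$ is not a root of unity. For general $m$, the Hochschild cohomology ring modulo nilpotence was found by Snashall and Taillefer \cite{ST}. Parker and Snashall \cite{PS} then determined the whole ring when $\zeta$ is not a root of unity; their result is Theorems~\ref{thm:dim} and~\ref{thm:ring} below. They construct a resolution recursively, using Koszulity and \cite{GHMS} for its exactness, and find the cocycles of degree $n$ by solving linear equations, with cases depending on $n$ modulo $m$, on parities and on the characteristic. Products are obtained by lifting cocycles. The case $m=2$ has its own calculation, and the case $m=1$ is taken from \cite{BGMS}.

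\bigskip

The proof given here begins by rescaling the arrows so that all the $q_i$ become equal. (A rescaling which collects them in a single relation is noted in \cite{PS}.) We can then sum over the vertices, after which the quiver enters the differential only through one operator $\sigma$ with $\sigma^m=1$. Vanishing reduces to the remark that $\sigma-\alpha$ is invertible when the scalar $\alpha$ is not a root of unity. The products are read off from two gradings of $\Lq$, with no liftings.

Several ingredients have earlier sources. The resolution is that of \cite{BGMS,PS} in different coordinates. Splitting such a complex by multidegree goes back to Wambst \cite{W}, and was applied to quantum complete intersections by Oppermann \cite{O}. Three-term blocks also occur in the calculation of Xu and Zhang \cite{XZ} for a quiver on a torus. The closest work is that of Grimley \cite{G}, who uses the multidegree splitting, a contracting homotopy and passage to invariants to treat skew group algebras of quantum exterior algebras in characteristic zero. If the characteristic does not divide $m$, then $\Lq$ becomes such a skew group algebra over an extension of $K$, and so can also be approached through the theorem of Briggs and Witherspoon on twisted tensor products \cite{BW}. That description amounts to diagonalizing $\sigma$. We leave $\sigma$ as it is, so we need neither these results nor a condition on the characteristic. Finally, our generators in degree one are those of \cite{PS} up to sign, and the binomial identity used for their squares is the usual one from the cohomology of the group $\Z$.

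\bigskip

We use only the following standard facts about a finite-dimensional $K$-algebra $\mathcal A$; here and below $\ot$ means $\ot_K$. The ring $\HH^*(\mathcal A)=\Ext^*_{\mathcal A^e}(\mathcal A,\mathcal A)$ is the cohomology of the Hochschild complex $(\Hom_K(\mathcal A^{\ot *},\mathcal A),\delta)$, with the Yoneda product induced by the cup product. For $1$-cochains $f$ and $f'$ we have
$$
(\delta f)(\lambda\ot\mu)=\lambda f(\mu)-f(\lambda\mu)+f(\lambda)\mu,\qquad
(f\smile f')(\lambda\ot\mu)=f(\lambda)f'(\mu).
$$
This complex commutes with extension of the field, so such an extension does not change the dimension of $\HH^n(\mathcal A)$.

Our goal is to describe $\HH^*(\Lq)$ under the hypothesis, in force from now on, that $\zeta$ is not a root of unity.

\section{The bimodule resolution of $\Lq$}\label{sec:res}

Since we first compute only dimensions, we may extend $K$ and suppose, up to and including the proof of Theorem~\ref{thm:dim}, that it contains an element $\rho$ with $(-\rho)^m=\zeta$. Then $\rho$ is not a root of unity.

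For $0\leq i\leq m-1$ put $\gamma_i=q_0\cdots q_i(-\rho)^{-i-1}$. As $\gamma_{m-1}=1$, the equality $\gamma_{i-1}q_i=-\rho\gamma_i$ holds for all $i\in\Z/m$. Set
$$
a=\sum_i\gamma_ia_i,\qquad b=\sum_i\bar a_i,\qquad E=\bigoplus_iKe_i,
$$
and let $\sigma$ be the automorphism of $E$ with $\sigma(e_{i+1})=e_i$. We have $ba=\sum_i\gamma_{i-1}q_ia_i\bar a_i=-\rho ab$, and therefore
\begin{equation}\label{eq:rel}
a^2=b^2=ba+\rho ab=0,\qquad ac=\sigma(c)a,\qquad bc=\sigma^{-1}(c)b\qquad(c\in E).
\end{equation}
Moreover
\begin{equation}\label{eq:basis}
\Lq=E\oplus Ea\oplus Eb\oplus Eba,
\end{equation}
where each summand is free of rank one over $E$.

For $r,s\geq0$, consider the projective bimodule $P_{r,s}$ and its generator $g_{r,s}$ given by
$$
P_{r,s}=\bigoplus_i\Lq e_i\ot e_{i+r-s}\Lq,\qquad g_{r,s}=\sum_ie_i\ot e_{i+r-s}.
$$
We put $g_{r,s}=0$ if $r<0$ or $s<0$. For any bimodule $X$, evaluation at $g_{r,s}$ is an isomorphism
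\begin{equation}\label{eq:hom}
\Hom_{\Lq^e}(P_{r,s},X)\cong\bigoplus_ie_iXe_{i+r-s}.
\end{equation}
Since $e_ia=ae_{i+1}$ and $e_ib=be_{i-1}$, the following maps are thus well defined.

\begin{definition}
Let $P^n=\bigoplus_{r+s=n}P_{r,s}$. For $n\geq1$, define bimodule maps $L,R\colon P^n\to P^{n-1}$ by
$$
L(g_{r,s})=\rho^sa\,g_{r-1,s}+b\,g_{r,s-1},\qquad
R(g_{r,s})=g_{r-1,s}\,a+\rho^rg_{r,s-1}\,b,
$$
and put $\partial^n=L+(-1)^nR$. Let $\partial^0\colon P^0\to\Lq$ send $g_{0,0}$ to $1$.
\end{definition}

\begin{lemma}
For all $n\geq0$, the composite $\partial^n\partial^{n+1}$ is zero.
\end{lemma}

\begin{proof}
For $n=0$, note that $\partial^1$ sends $g_{1,0}$ to $ag_{0,0}-g_{0,0}a$ and $g_{0,1}$ to $bg_{0,0}-g_{0,0}b$. For $n\geq1$ it is enough that $L^2=R^2=0$ and $LR=RL$. By \eqref{eq:rel},
\begin{align*}
L^2(g_{r,s})&=\rho^{s-1}(ba+\rho ab)\,g_{r-1,s-1}=0,\\
R^2(g_{r,s})&=\rho^{r-1}g_{r-1,s-1}\,(ba+\rho ab)=0,
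\end{align*}
while $LR$ and $RL$ both send $g_{r,s}$ to
\[
\rho^sa\,g_{r-2,s}\,a+b\,g_{r-1,s-1}\,a+\rho^{r+s-1}a\,g_{r-1,s-1}\,b+\rho^rb\,g_{r,s-2}\,b.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:res}
The complex $(P^*,\partial^*)$ resolves $\Lq$ by projective bimodules.
\end{theorem}

\begin{proof}
We show that the augmented complex $P^*\to\Lq$ is exact after applying $-\ot_{\Lq}M$, for every finite-dimensional left module $M$; the theorem is the case $M=\Lq$. All terms of the augmented complex are projective right modules. So, by the long exact homology sequence and induction on $\dim M$, we may take $M=Kw$ to be simple, with $aw=bw=0$.

Then $R$ induces the zero map. Writing $h_{r,s}=g_{r,s}\ot w$, the space $P_{r,s}\ot_{\Lq}M$ has basis $h_{r,s}$, $ah_{r,s}$, $bh_{r,s}$, $bah_{r,s}$. Hence $P^*\ot_{\Lq}M$ is the direct sum, over $r,s\geq0$, of the complexes
$$
0\to Kh_{r,s}\xrightarrow{\ L\ }Kah_{r-1,s}\oplus Kbh_{r,s-1}\xrightarrow{\ L\ }Kbah_{r-1,s-1}\to0.
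$$
If $r,s\geq1$, the dimensions are $1,2,1$ and both maps are non-zero. If just one of $r,s$ is zero, the dimensions are $1,1,0$ and the first map is non-zero. These complexes are therefore exact. There remains $Kh_{0,0}$, which the augmentation maps isomorphically onto $M$.
\end{proof}

\section{The Hochschild cohomology of $\Lq$ and its ring structure}

Let $(C^*,d)$ be the complex $\Hom_{\Lq^e}(P^*,\Lq)$, whose cohomology is $\HH^*(\Lq)$. For $\lambda\in\bigoplus_ie_i\Lq e_{i+r-s}$, write $[\lambda]_{r,s}\in C^{r+s}$ for the map which sends $g_{r,s}$ to $\lambda$ and the other generators to zero. The definition of $\partial^{r+s+1}$ gives
\begin{equation}\label{eq:d}
d[\lambda]_{r,s}=[\rho^sa\lambda-(-1)^{r+s}\lambda a]_{r+1,s}+[b\lambda-(-1)^{r+s}\rho^r\lambda b]_{r,s+1}.
\end{equation}

\begin{lemma}\label{lem:split}
The complex $C^*$ is the direct sum, over all integers $k,l\geq-1$ with $k\equiv l\pmod m$, of the subcomplexes
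$$
C_{k,l}\colon\quad
[E]_{k,l}\xrightarrow{\ \binom{A}{B}\ }[Ea]_{k+1,l}\oplus[Eb]_{k,l+1}\xrightarrow{\ (B,\ -A)\ }[Eba]_{k+1,l+1}.
$$
Here a bracket with a negative subscript is zero, every other bracket is identified with $E$, and
$$
A=\rho^l\sigma-\eps,\qquad B=\sigma^{-1}-\eps\rho^k,\qquad\text{where }\eps=(-1)^{k+l}.
$$
\end{lemma}

\begin{proof}
By \eqref{eq:basis} and \eqref{eq:hom}, $C^*$ is the direct sum of the spaces $[Eb^\beta a^\alpha]_{r,s}$ with $r,s\geq0$, $\alpha,\beta\in\{0,1\}$ and $r-s\equiv\alpha-\beta\pmod m$. We group these according to the pair $(k,l)=(r-\alpha,s-\beta)$. For $c\in E$, equations \eqref{eq:d} and \eqref{eq:rel} give, whenever the subscripts on the left are non-negative,
\begin{align*}
d[c]_{k,l}&=[A(c)a]_{k+1,l}+[B(c)b]_{k,l+1},\\
d[ca]_{k+1,l}&=[\sigma^{-1}(c)ba+\eps\rho^{k+1}cab]_{k+1,l+1}=[B(c)ba]_{k+1,l+1},\\
d[cb]_{k,l+1}&=[\rho^{l+1}\sigma(c)ab+\eps cba]_{k+1,l+1}=-[A(c)ba]_{k+1,l+1},
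\end{align*}
and $d[cba]_{k+1,l+1}=0$.
\end{proof}

\begin{proposition}\label{prop:exact}
The complex $C_{k,l}$ is exact unless $(k,l)$ is $(0,0)$ or $(-1,-1)$.
\end{proposition}

\begin{proof}
Since $\sigma^m=1$, every eigenvalue of $\sigma^{\pm1}$ is a root of unity, whereas $\pm\rho^j$ is not a root of unity for $j\neq0$. Thus $A$ is invertible if $l\neq0$, and $B$ is invertible if $k\neq0$.

If $k=-1$ and $l\geq0$, then $C_{k,l}$ is just the isomorphism $B\colon E\to E$. If $l=-1$ and $k\geq0$, it is the isomorphism $-A$. If $k,l\geq0$ are not both zero, then one of $A,B$ is invertible, so the first map of $C_{k,l}$ is injective and the second is surjective. As the terms have dimensions $m,2m,m$, the complex is exact.
\end{proof}

We can now prove the two parts of the theorem of Parker and Snashall.

\begin{theorem}\label{thm:dim}
Let $m\geq1$ and suppose that $\zeta$ is not a root of unity. Then
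$$
\dim\HH^n(\Lq)=
\begin{cases}
m+1&\text{for }n=0,\\
2&\text{for }n=1,\\
1&\text{for }n=2,\\
0&\text{for }n\geq3,
\end{cases}
$$
and the total dimension is $m+4$.
\end{theorem}

\begin{proof}
Only $C_{-1,-1}$ and $C_{0,0}$ contribute. The first is a single copy of $E$ in degree $0$, of dimension $m$. The second lies in degrees $0,1,2$, and has $A=\sigma-1$ and $B=\sigma^{-1}-1$. Both of these maps have kernel $K\cdot1$, and both have as image the hyperplane spanned by the $e_i-e_{i+1}$. Hence $H^0(C_{0,0})$ and $H^2(C_{0,0})$ are one-dimensional. The Euler characteristic is $m-2m+m=0$, so $H^1(C_{0,0})$ is two-dimensional.
\end{proof}

The next proof uses these dimensions but not the resolution, and takes place over the original field $K$.

\begin{theorem}\label{thm:ring}
Let $m\geq1$ and suppose that $\zeta$ is not a root of unity. Then, as a graded algebra, $\HH^*(\Lq)$ is the fibre product
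$$
K[x_0,\ldots,x_{m-1}]/(x_ix_j)\times_K{\textstyle\bigwedge}(u_1,u_2),
$$
with $\deg x_i=0$ and with the generators $u_1,u_2$ of the exterior algebra in degree~$1$.
\end{theorem}

\begin{proof}
We work in the Hochschild complex. Each $x_i$ lies in $e_i\Lq e_i$ and is annihilated on both sides by the radical. So the $x_i$ are central and $x_ix_j=0$ for all $i,j$.

A $\Z$-grading $|\cdot|$ of $\Lq$ gives a derivation $D$, with $D(\lambda)=|\lambda|\lambda$ for homogeneous $\lambda$. Its class in $\HH^1(\Lq)$ has square zero in every characteristic. Indeed, the identity of integers $\binom{r+s}2-\binom r2-\binom s2=rs$ shows that $D\smile D=\delta f$, where $f(\lambda)=-\binom{|\lambda|}2\lambda$.

The relations of $\Lq$ are homogeneous for the following two gradings, in which the trivial paths and all arrows not mentioned have degree $0$:
$$
|a_i|_1=1\ \text{ for all }i;\qquad\qquad |a_{m-1}|_2=1,\quad|\bar a_{m-1}|_2=-1.
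$$
Let $D_1,D_2$ be the corresponding derivations and $u_1,u_2$ their classes. Applying the previous paragraph to these gradings and to their sum gives
$$
u_1^2=u_2^2=u_1u_2+u_2u_1=0.
$$
Also $x_iu_j=u_jx_i=0$, because $D_j$ takes its values in the radical.

We claim that $u_1u_2\neq0$. Let $t\colon\Lq\to K$ be the linear form which is $1$ on each $x_i$ and $0$ on trivial paths and arrows. For $\lambda\in\Lq$ we have
\begin{equation}\label{eq:t}
t(q_ia_i\lambda)=t(\lambda a_i),\qquad t(q_i\lambda\bar a_i)=t(\bar a_i\lambda),
\end{equation}
the common values being the coefficients in $\lambda$ of $\bar a_i$ and of $a_i$ respectively. For a $2$-cochain $F$ put
$$
\tau(F)=\sum_it\bigl(q_iF(a_i\ot\bar a_i)-F(\bar a_i\ot a_i)\bigr).
$$
If $f$ is any $1$-cochain, then
\begin{align*}
\tau(\delta f)={}&\sum_it\bigl(q_ia_if(\bar a_i)-f(\bar a_i)a_i\bigr)
+\sum_it\bigl(q_if(a_i)\bar a_i-\bar a_if(a_i)\bigr)\\
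&+\sum_it\bigl(f(x_{i+1})-f(x_i)\bigr).
\end{align*}
The first two sums vanish by \eqref{eq:t} and the third telescopes to zero. On the other hand,
$$
\tau(D_1\smile D_2)=\sum_it\bigl(q_ia_iD_2(\bar a_i)\bigr)=-t(x_{m-1})=-1.
$$
So $D_1\smile D_2$ is not a coboundary, as claimed.

Since $u_1^2=u_2^2=0$ and $u_1u_2\neq0$, the classes $u_1,u_2$ are linearly independent. By Theorem~\ref{thm:dim}, the elements $1,x_0,\ldots,x_{m-1},u_1,u_2,u_1u_2$ therefore form a basis of $\HH^*(\Lq)$. The relations above give this basis the multiplication table of the stated fibre product.
\end{proof}

To conclude, we return to Happel's question. For a simple module $M$, the projective resolution $P^*\ot_{\Lq}M$ in the proof of Theorem~\ref{thm:res} has no zero term, and it is minimal because $L$ maps into the radical. Thus $\Lq$ has infinite global dimension. Taking $m=N-4$ recovers the examples of \cite{PS} with Hochschild cohomology of any prescribed dimension $N\geq5$.

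\end{document}
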